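# Efimov effect and the limits of universality for spinless fermions in fractional dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spinless fermions with a $p$-wave contact interaction in dimensions $1<D<2$ have been described as a universal system with a single length scale. We show that this description fails for every such $D$, because three fermions exhibit the Efimov effect. There are exactly two Efimov channels, and we obtain closed equations for both exponents. One exists in the whole interval and connects to the super Efimov effect at $D=2$. The other exists for $D<D_c\approx1.76$ and is equivalent to three bosons in $D+2$ dimensions. At a finite cutoff we count the trimers up to a bounded error, and we discuss the consequences for the dilute gas.

## I. Introduction

A contact interaction that is renormalized in the two-body problem need not define a theory of three particles. Bosons in 3D are the standard example: their trimers form a geometric tower whose position is an additional parameter [1,2]. As a function of dimension, this Efimov effect occurs between 2.30 and 3.76 [3].

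For spinless fermions, which interact in the $p$ wave, the answer is known in integer dimensions. In 1D they are dual to the Lieb-Liniger gas [4]. The field theory then needs a marginal three-body coupling, but no new length [5,6]. In 2D, Nishida, Moroz and Son found trimers with doubly exponential scaling, the super Efimov effect [7] (see [8] for a proof). In 3D, formal Efimov solutions exist [9], but they involve negative probabilities because the zero-range pair wave function is not normalizable [10]. This obstruction is absent for $D<2$.

Pastukhov [11] studied the interval $1\le D<2$ by two-body ladder summation and mean-field theory. He concluded that the gas is controlled by the dimer size $a$ alone, and that its phase diagram contains a metastable upper branch and a superfluid BCS-BEC crossover. He also conjectured that at unitarity it is equivalent to bosons with infinite point-like repulsion. The few-body problem was left open. Efimov towers were later found in fractional dimensions for different models, with resonant three-body forces [12].

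Here we solve the three-body scaling problem of the model of Ref. [11] in all angular channels. We find that the model needs two three-body parameters for $1<D<D_c$ and one for $D_c<D<2$. The one-parameter universality and the conjectured equivalence therefore both fail throughout $1<D<2$.

## II. Model

We set $\hbar=m=1$ and write $\int_{\bf k}=\int d^Dk/(2\pi)^D$. With a cutoff on relative momenta, the interaction $g(\nabla\psi^\dagger)\psi^\dagger\psi\nabla\psi$ of Ref. [11] is the pair potential

$$V({\bf k},{\bf k}')=2g\,{\bf k}\cdot{\bf k}'\,\chi_k\chi_{k'},\qquad \chi_k=\chi(k/\Lambda).\tag{1}$$

The real function $\chi$ is Lipschitz on $[0,1]$, vanishes beyond 1, and has $\chi(0)=1$. The sharp cutoff is included. The renormalized coupling is

$$g_F^{-1}=g^{-1}+\frac2D\int_{\bf k}\chi_k^2=\pm\frac{C_D}{a^{D}},\qquad C_D=\frac{2\Gamma(1-D/2)}{D(4\pi)^{D/2}}.\tag{2}$$

The two-body $T$ matrix at energy $-Q^2$ equals $-2{\bf k}\cdot{\bf k}'\chi_k\chi_{k'}/\Pi(Q)$, where

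$$\Pi(Q)=\frac2D\int_{\bf k}\frac{Q^2\chi_k^2}{k^2+Q^2}-\frac1{g_F}=C_DQ^D\left[1\mp(Qa)^{-D}+O\big((Q/\Lambda)^{2-D}\big)\right]\tag{3}$$

is an increasing function.

Fractional dimension has its usual meaning. Indices are contracted with $\delta_{ii}=D$, and the cosine $x$ of the angle between two vectors is averaged according to

$$\langle f\rangle_D=\frac{\Gamma(D/2)}{\sqrt\pi\,\Gamma(\frac{D-1}2)}\int_{-1}^1dx\,(1-x^2)^{\frac{D-3}2}f(x),\qquad \langle x^{2j}\rangle_D=\frac{(1/2)_j}{(D/2)_j}.\tag{4}$$

Let three fermions have momenta ${\bf p}$, ${\bf q}$, $-{\bf p}-{\bf q}$, with kinetic energy $H_0=p^2+q^2+{\bf p}\cdot{\bf q}$. Two channels will be central, the vector (V) and the antisymmetric tensor (A):

$$\Psi_V=\alpha\,{\bf p}+\beta\,{\bf q},\qquad \Psi_A=({\bf p}\wedge{\bf q})\,\Phi.\tag{5}$$

Here $\alpha,\beta,\Phi$ depend on $p,q,x$. The norm is the integral of $|\Psi|^2$ over two planar vectors with the measure $|{\bf p}\wedge{\bf q}|^{D-2}d^2p\,d^2q$. This measure is positive, invariant under permutations, and locally finite for $D>1$. Both channels are thus ordinary Hilbert spaces with self-adjoint Hamiltonians.

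A bound state of energy $-\kappa^2$ has the form $\Psi=(H_0+\kappa^2)^{-1}\sum_{\rm cyc}\chi_k\,{\bf k}\cdot{\bf F}({\bf p})$, where ${\bf k}={\bf q}+{\bf p}/2$ and channel indices are suppressed. The Schrödinger equation requires ${\bf F}=-2g\int_{\bf k}{\bf k}\chi_k\Psi$. The two exchange terms are equal, and we obtain the Skorniakov-Ter-Martirosian equation [13]

$$\Pi(Q_p){\bf F}({\bf p})+\int_{\bf q}\chi_{|{\bf q}+{\bf p}/2|}\,\chi_{|{\bf p}+{\bf q}/2|}\,\frac{(2{\bf q}+{\bf p})\,[(2{\bf p}+{\bf q})\cdot{\bf F}({\bf q})]}{H_0+\kappa^2}=0,\tag{6}$$

with $Q_p^2=\kappa^2+3p^2/4$.

## III. Three-body problem

Following Danilov [13], we first consider the scale-invariant region $\kappa,1/a\ll p\ll\Lambda$. The neglected scales are restored in Sec. III D. Put ${\bf F}=p^{-D}{\bf f}$ and

$$t=\ln p,\qquad \tau=\ln(q/p),\qquad z=2\cosh\tau,\qquad h=z+x.$$

Equation (6) becomes $f(t)+\lambda\int d\tau\,K(\tau)f(t+\tau)=0$. Here $K$ is the angular projection of $(\hat{\bf q}+e^{-\tau}\hat{\bf p}/2)\otimes(\hat{\bf p}+e^{\tau}\hat{\bf q}/2)/h$, and

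$$\lambda=\frac{8D\eta}{\pi},\qquad \eta=\frac12\Big(\frac43\Big)^{D/2}\sin\frac{\pi D}2.\tag{7}$$

A vector function on the sphere decomposes into three families. The natural-parity harmonics $\hat{\bf p}Y_l$ and $\nabla Y_l/\sqrt J$, with $J=l(l+D-2)$, are coupled to each other. Let $P_l$ be the Gegenbauer polynomial normalized by $P_l(1)=1$. The addition theorem gives

$$\begin{aligned}
K_{11}&=\Big\langle P_l\Big[\frac x2+\frac{2x^2+1}{4h}\Big]\Big\rangle_D,\\
K_{12}(\tau)=K_{21}(-\tau)&=\frac1{\sqrt J}\Big\langle(1-x^2)P_l'\,\frac{x+e^{-\tau}/2}{h}\Big\rangle_D,\\
K_{22}&=\frac1J\Big\langle\frac{1-x^2}{h}\big[(1-x^2)P_l''-xP_l'\big]\Big\rangle_D.
\end{aligned}\tag{8}$$

For $l=0$ only $K_{11}$ is present.

The third family has unnatural parity and consists of the tangent, divergence-free harmonics ${\bf X}_l$ with $l\ge1$. Writing $\hat{\bf p}\cdot{\bf X}_l/h={\bf X}_l\cdot\nabla\ln h$ and integrating by parts on the sphere, we find

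$$K=-\langle P_l\ln h\rangle_D.\tag{9}$$

Channels V and A are the $l=1$ cases of (8) and (9), respectively.

The Efimov exponents are the real positive zeros of $\det M(s)$, where

$$M(s)=1+\lambda\int d\tau\,e^{is\tau}K(\tau)\tag{10}$$

is Hermitian and $M(-s)=M(s)^*$. To evaluate it we use the Rodrigues formulas

$$\langle P_lf\rangle_D=\nu_l\langle f^{(l)}\rangle_{D+2l},\qquad \langle(1-x^2)P_l'f\rangle_D=J\nu_l\langle f^{(l-1)}\rangle_{D+2l},\tag{11}$$

where $\nu_l^{-1}=D(D+2)\cdots(D+2l-2)$. We also need two Fourier integrals. With $x=2\sin\varphi$, $|\varphi|\le\pi/6$, and $S=\sinh(\pi s/2)$, they are

$$\begin{aligned}
\int d\tau\,\frac{e^{is\tau}}h&=\frac{\pi}{2\cos\varphi}\left[\frac{\cosh s\varphi}{\cosh(\pi s/2)}-\frac{\sinh s\varphi}{S}\right]>0,\\
\int d\tau\,e^{is\tau}\frac{2\sinh\tau}h&=i\pi\left[\frac{\cosh s\varphi}{S}-\frac{\sinh s\varphi}{\cosh(\pi s/2)}\right].
\end{aligned}\tag{12}$$

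Non-decaying terms are integrated with a factor $e^{-0|\tau|}$. For $s\neq0$, a constant then gives zero and ${\rm sgn}\,\tau$ gives $2i/s$. Section III D justifies this prescription.

### A. Antisymmetric channel

This channel admits an exact Bose-Fermi correspondence at any $g$ and $\Lambda$. It is the contact-interaction form of the interdimensional degeneracies known for local potentials [14].

The factor ${\bf p}\wedge{\bf q}={\bf p}\wedge{\bf k}$ is odd under every transposition, so $\Phi$ in (5) is symmetric. The square of this factor, $p^2q^2(1-x^2)$, converts the $D$-dimensional measure into the $(D+2)$-dimensional one. Moreover, by (4),

$$\int_{{\bf k}'}({\bf k}\cdot{\bf k}')({\bf p}\wedge{\bf k}')\chi_{k'}\Phi=\frac{{\bf p}\wedge{\bf k}}{D-1}\int_{{\bf k}'}k_\perp'^2\chi_{k'}\Phi=2\pi\,({\bf p}\wedge{\bf k})\int\frac{d^{D+2}k'}{(2\pi)^{D+2}}\chi_{k'}\Phi,\tag{13}$$

where ${\bf k}'_\perp$ is transverse to ${\bf p}$. Hence channel A is unitarily equivalent to the rotationally invariant states of three bosons in $D+2$ dimensions, with the $s$-wave potential $4\pi g\chi_k\chi_{k'}$.

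Equations (9)-(12) give

$$M_A(s)=1-\frac{4\eta}{\cosh(\pi s/2)}\Big\langle\frac{\cosh s\varphi}{\cos\varphi}\Big\rangle_{D+2}.$$

Expanding in $x$ and using the moments (4), we find that the exponent $s_A$ solves

$$\cosh\frac{\pi s}2=4\eta\;{}_2F_1\Big(\frac{1+is}2,\frac{1-is}2;\frac D2+1;\frac14\Big).\tag{14}$$

Since $|\varphi|<\pi/2$, we have $M_A'>0$ for $s>0$, and $M_A(\infty)=1$. There is therefore one simple positive root if $4\eta\,{}_2F_1(\frac12,\frac12;\frac D2+1;\frac14)>1$, and none otherwise. This product exceeds 1 for $1<D\le3/2$. On $[3/2,2]$ both factors decrease, and $\eta$ reaches zero. The root thus exists exactly for $D<D_c$, with a unique $D_c\approx1.76$.

The value $D_c+2$ is the known upper critical dimension for bosons [3]. For $D\to1$, Eq. (14) becomes Efimov's equation $s\cosh(\pi s/2)=(8/\sqrt3)\sinh(\pi s/6)$, so $s_A\to1.00624$.

### B. Vector channel

For $l=1$, Eq. (8) reads

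$$\begin{gathered}
K_{11}=\frac1{2D}+\Big\langle\frac{x(2x^2+1)}{4h}\Big\rangle_D,\qquad K_{22}=-\frac1D\Big\langle\frac xh\Big\rangle_{D+2},\\
K_{12}=\frac{\sqrt{D-1}}{4D}\Big\langle1+\frac{3x-2\sinh\tau}{h}\Big\rangle_{D+2}.
\end{gathered}\tag{15}$$

The off-diagonal element has different limits at $\tau\to\pm\infty$. The same step drives the super Efimov effect in 2D [7]. Here it produces a pole of $M_{12}$ at $s=0$.

Define

$$\begin{aligned}
u_D&=\langle2\tan\varphi\,\sinh s\varphi\rangle_D=\frac s{2D}\,{}_2F_1\Big(1+\frac{is}2,1-\frac{is}2;\frac D2+1;\frac14\Big),\\
w_D&=\langle\cosh s\varphi\rangle_D={}_2F_1\Big(\frac{is}2,-\frac{is}2;\frac D2;\frac14\Big),\\
v&=D\langle(2x^2+1)\,2\tan\varphi\,\sinh s\varphi\rangle_D=3Du_D-2(D-1)u_{D+2},
\end{aligned}\tag{16}$$

and abbreviate $u=u_{D+2}$, $w=w_{D+2}$. Then (12) yields

$$M_V(s)=1+\frac\eta S\begin{pmatrix}-v&-\sqrt{D-1}\,(3u+2iw)\\-\sqrt{D-1}\,(3u-2iw)&4u\end{pmatrix}.\tag{17}$$

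The exponent $s_V$ therefore solves

$$(S-\eta v)(S+4\eta u)=(D-1)\,\eta^2\,(9u^2+4w^2).\tag{18}$$

*For every $1<D<2$, Eq. (18) has exactly one positive root, and this root is simple.* To prove this, put $U=\eta u/S$ and $W=\eta w/S$. Since $M_{22}=1+4U>0$, it suffices to study

$$\frac{\det M_V}{M_{22}}=1-\frac{\eta v}S-(D-1)\left[\frac{9U^2}{1+4U}+\frac{4W}{W^{-1}+4u/w}\right].\tag{19}$$

This expression tends to 1 as $s\to\infty$. It tends to $-\infty$ as $s\to0$, because $W$ diverges while $U$ and $v/S$ stay finite. So a root exists.

The ratios $\sinh(s|\varphi|)/S$ and $\cosh(s\varphi)/S$ decrease with $s$, so $v/S$, $U$ and $W$ have negative derivatives. The ratio $u/w$ does not decrease. Indeed, with $y=|\varphi|$, Chebyshev's inequality for the increasing functions $y$ and $\tan y$ with weight $\cosh sy$ gives

$$u'w=\langle2y\tan y\cosh sy\rangle\langle\cosh sy\rangle\ge\langle2\tan y\cosh sy\rangle\langle y\cosh sy\rangle\ge uw'.$$

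The derivative of (19) is thus strictly positive, which completes the proof. It also follows that $M_V$ has one negative eigenvalue for $0<|s|<s_V$ and none for $|s|>s_V$.

The root is small at both ends of the interval. At $D=1$ we have $M_{11}=1-2\sinh(\pi s/6)/S\ge1/3$ and $u_3'(0)=2-\pi/\sqrt3$. At $D=2$ we have $u_2'(0)=\ln\frac43$ and $u_4'(0)=1-3\ln\frac43$. Expanding (18), we obtain

$$s_V^2=\frac{48\,(D-1)}{\pi(16\sqrt3-5\pi)}+O\big((D-1)^2\big),\tag{20}$$

$$s_V=\frac43\epsilon\left[1-\frac52\Big(1-3\ln\frac43\Big)\epsilon+O(\epsilon^2)\right],\qquad\epsilon=2-D.\tag{21}$$

The coefficient $4/3$ coincides with the super Efimov constant of Ref. [7]. At $D=3/2$, the first few terms of the hypergeometric series give $s_V\approx0.45$ and $s_A\approx0.79$.

Both towers disappear at $D=1$, as the Lieb-Liniger duality requires. There $s_V$ vanishes, and so does the multiplicity $D(D-1)/2$ of channel A.

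### C. Other channels

We now show that $M(s)$ is positive definite for all real $s$ in every remaining channel. For $l=0$ this is immediate from (8) and the positivity in (12).

For $l\ge2$, let $I_m=\langle h^{-m}\rangle_{D+2l}$. The moments (4) give $I_m=z^{-m}\,{}_2F_1(\frac m2,\frac{m+1}2;\frac D2+l;z^{-2})$. Termwise comparison then shows that

$$z^{-m}\le I_m\le(z^2-1)^{-m/2}\qquad(m\le l+1).\tag{22}$$

The inequality $\cos y\le e^{-y^2/2}$ with $y=\pi(D-1)/2$ gives $\eta<0.58$. Hence $\lambda\nu_l<\frac32/(2l-1)!!$. We also use $\int d\tau/(z^2-1)=\pi/\sqrt{27}<0.61$.

For unnatural parity, (9) and (11) give $|K|=\nu_l(l-1)!\,I_l$. Therefore $|M-1|<\frac12\times0.61$.

For natural parity, the Gegenbauer equation turns the square bracket in $K_{22}$ into $(D-2)xP_l'-JP_l$. Equation (11) then gives

$$K=(-1)^l\,l!\,\nu_l\begin{pmatrix}(\frac{z^2}2+\frac14)I_{l+1}&\frac{\sqrt J}l(z-\frac12e^{-\tau})I_l\\[2pt] \frac{\sqrt J}l(z-\frac12e^{\tau})I_l&(z^2-1)I_{l+1}-\frac{2-D}l\,zI_l\end{pmatrix}.\tag{23}$$

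Here $z\ge2$ and $\sqrt J\le l$. The off-diagonal brackets are positive and have even part $3z/4$, and the two terms of the last entry have opposite signs. By (22), the integrals of the moduli of entries 11, 12 and 22 are at most $\frac34$, $\frac{\sqrt3}2$ and $1$ times $\int d\tau\,(z^2-1)^{(1-l)/2}$. The matrix of these coefficients has norm $7/4$. For $l\ge3$ we have $l!/(2l-1)!!\le2/5$, so

$$\|M-1\|<\tfrac32\times\tfrac25\times\tfrac74\times0.61<0.65.\tag{24}$$

For $l=2$, we separate from $K/\nu_2$ a main part with diagonal entries $1/z$, $D/z$ and off-diagonal entries $\sqrt{2D}(z-\frac12e^{\mp\tau})/z^2$. Its Fourier transform satisfies

$$\frac{\pi}{2\cosh\frac{\pi s}2}\begin{pmatrix}1&\sqrt{D/8}\,(3+is)\\ \sqrt{D/8}\,(3-is)&D\end{pmatrix}\ge-\frac{\pi\sqrt D\,(1+s^2)}{32\cosh\frac{\pi s}2}\ge-\frac{\pi\sqrt2}{32}.\tag{25}$$

The first inequality holds because the off-diagonal modulus exceeds $\sqrt D$ by at most $\sqrt D(1+s^2)/16$.

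By (22), the diagonal remainders are bounded in modulus by $3z^{-3}$ and $\frac{10}3z^{-3}$. The off-diagonal remainders are positive, with even parts at most $2z^{-3}$. Since $\int d\tau\,z^{-3}=\pi/16$, the transformed remainder has norm at most $\pi/3$. With $\lambda\nu_2<1/2$ we get

$$M>1-\tfrac12\big(\pi/3+\pi\sqrt2/32\big)>0.4.$$

Thus V and A are the only Efimov channels.

### D. Spectrum

Let X denote channel V for $1<D<2$, or channel A for $1<D<D_c$. Let $N_X(\kappa)$ be the number of trimer multiplets of model (1) with energy below $-\kappa^2$. *There are positive constants $c_0$ and $C$, depending only on $D$ and $\chi$, such that*

$$\Big|N_X(\kappa)-\frac{s_X}\pi\ln\frac\Lambda\kappa\Big|\le C\qquad\text{for }\ \frac2a\le\kappa\le c_0\Lambda,\quad\kappa>0.\tag{26}$$

*This holds for both signs of $g_F$ and at $a=\infty$.*

As in Sobolev's treatment of the 3D Efimov effect [15], we compare (6) with a convolution on a long interval. We use repeatedly that a Hermitian perturbation of rank $r$ changes the number of negative eigenvalues by at most $r$. Below, $c$ and $C$ denote positive constants independent of $\kappa$, $a$ and $\Lambda$.

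*Reduction to an integral operator.* For small $c_0$ we have $g<0$, and (3) gives $\Pi(Q)\ge c\min(Q,\Lambda)^D$ for $Q\ge\kappa$. The Hamiltonian is $H_0-B^\dagger B$, with the bounded operator $B\Psi=\sqrt{6|g|}\int_{\bf k}{\bf k}\chi_k\Psi$. The operator in (6) equals $|g|^{-1}[1-B(H_0+\kappa^2)^{-1}B^\dagger]$. By the Birman-Schwinger principle, it has exactly $N_X(\kappa)$ negative eigenvalues.

After rescaling ${\bf F}$ by $(p^D\Pi)^{1/2}$, it becomes $1+\mathcal K$ on $L^2(dt)$, with

$$\mathcal K(t,t')=\lambda\,b(t)\,G(t,t')\,b(t'),\qquad b^2=\frac{C_D(3p^2/4)^{D/2}}{\Pi(Q_p)}.\tag{27}$$

The bounded kernel $G$ is $K(t'-t)$ with $\kappa$ and the form factors restored. It vanishes unless $p,q\le2\Lambda$, so we set $b=0$ for $p>2\Lambda$.

Let $\mathcal I=[\ln\kappa,\ln\Lambda]$ have length $T$, midpoint $t_0$ and indicator function $\Theta$. Let $\rho(t)$ be the distance from $t$ to the nearest end of $\mathcal I$. Equation (3) implies $|b-\Theta|\le Ce^{-c\rho}$.

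*Localization of the error.* Put $\Delta=\mathcal K-\lambda\Theta K\Theta$ and $\rho'=\rho(t')$. If both points lie in $\mathcal I$, then $G-K=O(\kappa^2/H_0)+O((p+q)/\Lambda)$. Hence $|\Delta|\le Ce^{-c\min(\rho,\rho')}$ everywhere, and $|\Delta|\le Ce^{-c\rho'}$ if $t'\notin\mathcal I$. We subtract a kernel of rank at most four:

$$\mathcal R(t,t')=\Delta(t,t')-\Delta(t,t_0)\Theta(t')-\Theta(t)\Delta(t_0,t').\tag{28}$$

By symmetry it suffices to consider $\rho'\ge\rho$. The bounds just given show that the last term is $O(e^{-c\rho'})$. They give the same estimate for the first two terms, unless $t'\in\mathcal I$ and $\rho<\rho'/2$.

In that remaining case, $t'$ and $t_0$ lie on the same side of $t$, at distance at least $\rho'/2$. Both are at least $\rho'$ away from the ends of $\mathcal I$. Up to $O(e^{-c\rho'})$, both $G(t,t')$ and $G(t,t_0)$ then equal $K(+\infty)$ if $t$ is near the lower end, and $K(-\infty)\chi_p\chi_{p/2}$ if $t$ is near the upper end. Likewise $K(t'-t)$ and $K(t_0-t)$ agree to this accuracy. The first two terms of (28) therefore cancel up to $O(e^{-c\rho'})$.

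A jump of $\chi$ spoils this cancellation only for $p$ near $\Lambda$ or $2\Lambda$, on a set of $t$ of measure $O(e^{-\rho'})$ where $\mathcal R$ stays bounded. Now take $\omega=e^{-c_1\rho}$ with a small fixed $c_1>0$. These estimates show that $\omega^{-1}\mathcal R\,\omega^{-1}$ has Hilbert-Schmidt norm at most $C$.

*Diagonalization.* In both channels $K(\tau)=K^{(0)}+K^{(1)}{\rm sgn}\,\tau+K^{(2)}(\tau)$, with constant $K^{(0)}$, $K^{(1)}$ and $|K^{(2)}|\le Ce^{-|\tau|}$. The term $K^{(0)}$ has rank at most two, and we drop it. We replace $K^{(2)}(\tau)$ by $\sum_m(-1)^mK^{(2)}(\tau+mT)$. The error is $O(e^{|\tau|-T})=O(e^{-\rho-\rho'})$ and can be included in $\mathcal R$.

Call the resulting approximation to $1+\mathcal K$ the operator $\mathcal M$. It equals 1 outside $\mathcal I$. On $\mathcal I$ it acts on the antiperiodic waves $e^{is_jt}$, $s_j=(2j+1)\pi/T$, exactly as the matrix $M(s_j)$. In particular,

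$$\int_{\mathcal I}dt'\,{\rm sgn}(t'-t)\,e^{is_jt'}=\frac{2i}{s_j}e^{is_jt},$$

which justifies the prescription used in (12). By Secs. III A and III B, $\mathcal M$ has $s_XT/\pi+O(1)$ negative eigenvalues. We may assume that $\mathcal M$ is invertible, shifting an end of $\mathcal I$ slightly if necessary.

*Stability of the count.* An operator of Hilbert-Schmidt norm $C$ has at most $C^2/\zeta^2$ eigenvalues of modulus larger than $\zeta$. So for any fixed $0<\zeta<1$, and up to terms of bounded rank, $1+\mathcal K$ lies between $\mathcal M-\zeta\omega^2$ and $\mathcal M+\zeta\omega^2$.

Because the roots $\pm s_X$ are simple, $M^{-1}(s)$ is a bounded function plus two simple poles. The operator with eigenvalues $(s_j-\sigma)^{-1}$ has the kernel

$$\tfrac12e^{i\sigma(t-t')}\left[i\,{\rm sgn}(t-t')+\tan(\sigma T/2)\right].\tag{29}$$

The first term is a bounded kernel and the second has rank one. Since $\int dt\,\omega^2\le C$, the operator $\omega\mathcal M^{-1}\omega$ is the sum of a Hermitian operator of norm at most $C_1$ and one of rank at most four. The constant $C_1$ does not depend on $T$.

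Choose $\zeta<1/C_1$. An eigenvalue of $\mathcal M+\xi\omega^2$ vanishes only if $-1/\xi$ is an eigenvalue of $\omega\mathcal M^{-1}\omega$. For $|\xi|\le\zeta$ this happens at most four times, counting multiplicity. The numbers of negative eigenvalues of $1+\mathcal K$ and $\mathcal M$ therefore differ by a bounded amount, which proves (26).

Two consequences follow. First, taking $\kappa/\Lambda$ small and fixed shows that the lowest trimer collapses at every nonzero $g_F$:

$$E_3\le-c\Lambda^2\qquad\text{for sufficiently large }\Lambda a.\tag{30}$$

Second, at unitarity there are infinitely many levels, with

$$c\,\Lambda^2e^{-2\pi j/s_X}\le|E_j|\le C\Lambda^2e^{-2\pi j/s_X}.\tag{31}$$

Each level is proportional to $\Lambda^2$. As $\Lambda\to\infty$, levels keep passing through any fixed negative energy, so the spectrum has no cutoff-independent limit. A separable three-body force has finite rank and cannot remove the tower.

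In the strict zero-range theory at unitarity, the usual hyperspherical argument [1,2] applies. The scaling solutions are $R^{1-D\pm is_X}\phi(\Omega)$, where $R$ is the hyperradius. The contact condition is $\Psi={\bf A}\cdot{\bf r}/r^D+o(r)$ at small pair separation ${\bf r}$. Multiplication by a smooth function of $R$ preserves it, because the extra terms are $O(r^{3-D})=o(r)$. Replacing $R^{\pm is_X}$ by the Macdonald function ${\rm K}_{is_X}(\kappa R)$ thus gives bound states. Fixing their log-periodic phase at $R\to0$ yields

$$E_j=-\kappa_X^2\,e^{-2\pi j/s_X},\qquad j\in\mathbb Z.\tag{32}$$

The scales $\kappa_V$ and, for $D<D_c$, $\kappa_A$ must be specified in addition to $a$.

The approach to 2D can be followed in the leading-logarithm approximation of Ref. [7]. For small $\epsilon$ one keeps only the non-decaying part of $K$ and uses $b^{-2}\simeq1-(p/\Lambda)^\epsilon$. In the variable $\epsilon\int dt\,b^2$ the solutions oscillate with wave number $4/3$, on an interval of length $\ln\{[(\Lambda/\kappa)^\epsilon-1]/\epsilon\}+{\rm const}$. In this approximation

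$$\ln\frac{\Lambda}{\sqrt{|E_j|}}\simeq\frac1\epsilon\ln\left(1+\epsilon\,e^{3\pi j/4+\theta}\right),\tag{33}$$

with a nonuniversal phase $\theta$. This gives the super Efimov law at $\epsilon\to0$ and the geometric law at $j\to\infty$.

## IV. Dilute limit

For four or more particles, the continuation to $1<D<2$ has no positive norm: the Gram determinant of three Gaussian vectors averages to $D(D-1)(D-2)<0$. The many-body statements below therefore rest on the standard physical arguments for dilute gases, as in Ref. [11], and do not have the rigorous status of (26).

### A. Normal phase

We estimate the order at which the new parameters enter the energy density $\mathcal E$ of the gas-like branch, for $g_F<0$ and $p_Fa\ll1$. A small change of these parameters is equivalent to a weak short-range three-body potential $\delta V_3$. Its leading effect is the sum of first-order shifts over all triples in the Fermi sea, as in the hypervolume calculations of Wang and Tan [16].

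At small separations, the determinant of three plane waves reduces to $-{\sf P}\cdot({\bf r}_{12}\wedge{\bf r}_{13})$, where ${\sf P}=({\bf p}_1-{\bf p}_2)\wedge({\bf p}_1-{\bf p}_3)$. This belongs to channel A. By Sec. III A, the interaction multiplies it by the zero-energy wave function $\Phi$ of three bosons in $D+2$ dimensions, normalized to 1 at infinity. For rotationally invariant $f$,

$$\int d^Dr\,d^Dr'\,[{\sf P}\cdot({\bf r}\wedge{\bf r}')]^2f=\frac{{\sf P}^2}{2\pi^2}\int d^{D+2}r\,d^{D+2}r'\,f,$$

where the constant is fixed by taking $f$ Gaussian. The Fermi-sea average of ${\sf P}^2$ is $3D(D-1)p_F^4/(D+2)^2$. The normalization of the determinant contributes $1/6$, and the count of triples at density $n$ contributes $n^3/6$. Hence

$$\delta\mathcal E=\frac{D(D-1)}{24\pi^2(D+2)^2}\,n^3p_F^4\,\delta g_3,\tag{34}$$

where $\delta g_3=\int\Phi^2\delta V_3$ is the change of the bosonic three-body coupling.

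For $D<D_c$, Efimov's radial law [2] gives

$$g_3=a^{2D+2}\left\{\gamma_1+\gamma_2\cot[s_A\ln(a\kappa_A)+\gamma_3]\right\},$$

with constants $\gamma_i$ that depend only on $D$. Away from its poles, the energy thus acquires a log-periodic term of relative order $(p_Fa)^{2D+2}$.

In channel V the lowest antisymmetric polynomial, $\sum_{\rm cyc}r_{12}^2\,{\bf r}_{12}$, is cubic, so $\kappa_V$ first appears at order $(p_Fa)^{2D+4}$. Since $2D+2>3D$, neither parameter affects the weak-coupling series through order $g_F^3$.

### B. Superfluid phase

The mean-field chemical potential of Ref. [11] tends to $0$ or $-1/(2a^2)$ as $n\to0$. Widely separated trimers, however, have energy $E_3/3$ per particle. By (30), the ground state therefore obeys

$$\mu(n\to0)\le E_3/3\le-c\Lambda^2\tag{35}$$

for either sign of $g_F$. The paired superfluid can thus be at most metastable, on both sides of the crossover.

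At unitarity, trimers occur at arbitrarily small binding energies, including the scale set by the density. Dimensional analysis then allows $\mu/p_F^2$ on a metastable branch to depend log-periodically on $p_F/\kappa_V$ and $p_F/\kappa_A$.

## V. Concluding remarks

We have shown that spinless fermions with a $p$-wave contact interaction exhibit the Efimov effect in every dimension $1<D<2$. The exponents are the unique positive roots of Eq. (18) and, below $D_c$, of Eq. (14). No other channel has one. The level count (26) holds for the regularized model itself, at both signs of the coupling, and it excludes a zero-range limit characterized by $a$ alone. It also disproves the conjectured equivalence with infinitely repulsive point-like bosons, which have no bound states. An exact correspondence holds instead between channel A and bosons in $D+2$ dimensions.

The crossover formula (33) and the energy shift (34) are leading-order results. The lifetime of the superfluid branch and the spectrum of larger clusters remain open.

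## References

[1] V. Efimov, Phys. Lett. B **33**, 563 (1970).

[2] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[3] E. Nielsen, D. V. Fedorov, A. S. Jensen, and E. Garrido, Phys. Rep. **347**, 373 (2001).

[4] T. Cheon and T. Shigehara, Phys. Rev. Lett. **82**, 2536 (1999).

[5] Y. Sekino and Y. Nishida, Phys. Rev. A **103**, 043307 (2021).

[6] X.-J. Liu and H. Hu, arXiv:2612.28850.

[7] Y. Nishida, S. Moroz, and D. T. Son, Phys. Rev. Lett. **110**, 235301 (2013).

[8] D. K. Gridnev, arXiv:1405.1787.

[9] J. H. Macek and J. Sternberg, Phys. Rev. Lett. **97**, 023201 (2006); E. Braaten, P. Hagen, H.-W. Hammer, and L. Platter, Phys. Rev. A **86**, 012711 (2012).

[10] Y. Nishida, Phys. Rev. A **86**, 012710 (2012).

[11] V. Pastukhov, *Ground-state properties of dilute spinless fermions in fractional dimensions*, arXiv:2004.09055.

[12] O. Hryhorchak and V. Pastukhov, arXiv:2109.02389; V. Polkanov and V. Pastukhov, Phys. Rev. A **109**, 043322 (2024).

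[13] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957); G. S. Danilov, Sov. Phys. JETP **13**, 349 (1961).

[14] D. R. Herrick and F. H. Stillinger, Phys. Rev. A **11**, 42 (1975); X.-Y. Gu, Z.-Q. Ma, and B. Duan, arXiv:physics/0301027.

[15] A. V. Sobolev, Commun. Math. Phys. **156**, 101 (1993).

[16] Z. Wang and S. Tan, arXiv:2107.05309; arXiv:2205.02658.
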